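\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=0pt, topsep=2pt}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\res}{Res}
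\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dlog}{dlog}

\title{An elementary proof that the $m=2$ amplituhedron\\ is a positive geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koefler, Pavlov and Sinn used mixed Hodge theory to prove that the $m=2$ amplituhedron is a positive geometry for generic positive data. We give an elementary proof, which holds for all positive data. Our tool is the signed area of a plane polygon with prescribed side directions. It gives an explicit canonical form for every face and shows that this form has no zeros in the interior of the face.
\end{abstract}

\section{Introduction}\label{sec:intro}

A real $n\times(k+m)$ matrix $Z$ with positive maximal minors maps the totally non-negative Grassmannian $\gr(k,n)_{\geq 0}$ to $\gr(k,k+m)$. The image is the \emph{amplituhedron} $\aA_{n,k,m}(Z)$ of Arkani-Hamed and Trnka \cite{AT}. Its link to scattering amplitudes is a differential form with simple poles on the boundary, whose residues are the corresponding forms of the facets. Arkani-Hamed, Bai and Lam \cite{ABL} call a set with a unique such form a \emph{positive geometry}, and they conjecture that every amplituhedron is one. For $m=2$ and generic $Z$ this was recently proved by Koefler, Pavlov and Sinn \cite[Theorem 2]{KPS}.

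\medskip

In this article we prove their theorem by writing down the form of every face and computing its residues. All of these forms come from one two-form. For $Y\in\gr(k,k+2)$ let $z_i=(x_i,y_i)$ be the image of the $i$-th row of $Z$ in $\C^{k+2}/Y\cong\C^2$, and put $\br{i,j}=\det(z_i,z_j)$. With indices modulo $n$, set
\begin{equation}\label{eq:omega}
\omega=\sum_{i}\left(\frac{dx_i\wedge dy_{i+1}+dx_{i+1}\wedge dy_i}{\br{i,i+1}}-\frac{\br{i-1,i+1}\;dx_i\wedge dy_i}{\br{i-1,i}\br{i,i+1}}\right).
\end{equation}

\begin{mainthm}\label{thm:main1}
Let $Z$ be any $n\times(k+2)$ matrix with positive maximal minors. Then $\omega$ is a well-defined rational two-form on $\gr(k,k+2)$, and it is regular and non-degenerate at every interior point of $\aA_{n,k,2}(Z)$.
\end{mainthm}

Before \cite{KPS}, the conjecture for $m=2$ was known for $k=1$ \cite{ABL}, for $n=k+2$ \cite{LamInv}, and for $k=2$ \cite{RST}. Several ingredients of our proof also have a history.
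\begin{enumerate}
\item[$\bullet$] The description of $\aA_{n,k,2}(Z)$ by sign flips was proposed by Arkani-Hamed, Thomas and Trnka \cite{ATT} and proved by Parisi, Sherman-Bennett and Williams \cite{PSW}.
\item[$\bullet$] The candidate $\omega^k/k!$ for the canonical form is known in physics. It equals the sum over sign flip patterns in \cite[Section 7]{ATT}, see Remark \ref{rem:tiles}. For $k=1$ its relation to the area of the dual polygon is explained in \cite{AT}.
\item[$\bullet$] Arkani-Hamed, Hodges and Trnka \cite{AHT} predicted that canonical forms are positive inside amplituhedra, and they studied $m=2$ using a different expansion. Theorem \ref{thm:main1} is this property for $m=2$.
\item[$\bullet$] The faces were predicted by {\L}ukowski \cite{Luk} and determined by Lam \cite{Lam}, whose results on their dimensions and Zariski closures assume that $Z$ is generic. We recover the same faces directly, for every $Z$.
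\end{enumerate}

The proof in \cite{KPS} obtains the canonical form abstractly from the theory of Brown and Dupont \cite{BD}. It needs mixed Hodge structures of non-compact pairs, resolution of singularities, rational and Du Bois singularities, Kleiman transversality, and the results of \cite{Lam}. We use none of these. Beyond basic algebraic geometry, we quote only the sign flip description and a classical theorem on sign changes.

Our approach is as follows. Inside the amplituhedron, each $z_{i+1}$ lies at an angle less than $\pi$ from $z_i$. One passes from a face to one of its facets in two ways: an angle becomes $\pi$, or a vector next to an angle $\pi$ becomes zero. In the first case we compute the residue by cutting a triangle off a polygon, and in the second it can be read off from the formula. Since the forms have no zeros, they orient the faces, and so all residues have the correct sign.

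\begin{mainthm}\label{thm:main2}
For every $n\times(k+2)$ matrix $Z$ with positive maximal minors, the pair $(\gr(k,k+2),\aA_{n,k,2}(Z))$ is a positive geometry with canonical form $\omega^k/k!$.
\end{mainthm}

Section \ref{sec:prelim} fixes notation and states the two quoted results. In Section \ref{sec:area} we relate $\omega$ to the area of a polygon and show that this area is positive. Section \ref{sec:faces} describes the faces and their Zariski closures. In Section \ref{sec:last} we compute the residues and deduce both theorems.

\section{Preliminaries}\label{sec:prelim}

We begin with the definition of positive geometries from \cite{ABL}, as formulated in \cite[Section 2]{KPS}. Interiors and boundaries of subsets of a real variety $X$ are taken in $X(\R)$. A set is \emph{regular} if it is the closure of its interior.

\begin{definition}[Positive geometries]\label{def:pg}
Let $X$ be an irreducible real projective variety of dimension $d$, and let $S\subset X(\R)$ be a non-empty regular semi-algebraic set with oriented interior. Suppose the Zariski closure of $\partial S$ is a union of prime divisors $D_i$. Let $S_i$ be the closure of the interior of $D_i\cap\partial S$ in $D_i(\R)$, with the boundary orientation. Then $(X,S)$ is a \emph{positive geometry} if exactly one rational $d$-form $\Omega$, its \emph{canonical form}, satisfies the following.
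\begin{enumerate}[label=(\alph*)]
\item If $d>0$, then $\Omega$ has a simple pole along each $D_i$ and no other poles.
\item Each $(D_i,S_i)$ is a positive geometry with canonical form $\res_{D_i}\Omega$.
\item If $d=0$, then $\Omega=\pm1$, according to the orientation.
\end{enumerate}
\end{definition}

Poles and residues are computed on the smooth locus of $X$, see also Remark \ref{rem:normal}. Signs are fixed as follows. Suppose $S=\{u\geq0\}$ for a local coordinate $u$. Then $\res(\dlog u\wedge\alpha+\beta)=\alpha|_{u=0}$ for regular forms $\alpha,\beta$, and $\alpha$ orients the boundary if $du\wedge\alpha$ orients $S$.

\begin{definition}[Amplituhedron]
Let $k\geq0$ and $n\geq k+2$. A real $n\times(k+2)$ matrix $Z$ is \emph{positive} if its maximal minors are positive. The \emph{amplituhedron} $\aA(Z)=\aA_{n,k,2}(Z)\subset\gr(k,k+2)$ consists of the row spans of the matrices $CZ$, where $C$ is a real $k\times n$ matrix of rank $k$ with no two maximal minors of opposite signs. For $k=0$ it is a point.
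\end{definition}

From now on $Z$ is positive, with rows $Z_i$ and column span $W\subset\R^n$. We set $Z_{i+n}=(-1)^{k+1}Z_i$. The rows $Z_2,\dots,Z_{n+1}$ form a positive matrix with the same amplituhedron: move the first column of $C$ to the end and multiply it by $(-1)^{k+1}$. We may therefore \emph{rotate} the indices at will. We write $\ker Z=\{c: cZ=0\}$, and $\e_i$ for the unit vectors of $\C^n$.

A \emph{frame} is an identification $\C^{k+2}/Y\cong\C^2$, chosen locally as a regular function of $Y$ and real for real $Y$. It defines $z_i=(x_i,y_i)$ and $\br{i,j}$ as in the introduction. The vectors $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ span a plane in $W_\C$, and this identifies $\gr(k,k+2)$ with $\gr(2,W_\C)$.

For a real vector $v$, let $\var(v)$ be its number of sign changes, ignoring zeros. These are the two results we quote.

\begin{theorem}[Gantmakher--Krein, see {\cite[Theorem 1.1]{Karp}}]\label{thm:GK}
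If a real $j\times n$ matrix of rank $j\geq 1$ has no two maximal minors of opposite signs, then $\var(v)\leq j-1$ for all $v$ in its row span. If $Z$ is a positive $n\times(k+2)$ matrix, then $\var(c)\geq k+2$ for all non-zero real $c\in\ker Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{PSW}}]\label{thm:flip}
The set $\aA(Z)$ is the closure of the set of real $Y$ for which, in some frame, $\br{i,i+1}>0$ for $i=1,\dots,n$ and $\var(\br{1,2},\dots,\br{1,n})=k$.
\end{theorem}

We now name the sets that will turn out to be faces. If $Y$ is real and no $z_i$ is zero, let $\theta_i\in[0,2\pi)$ be the counterclockwise angle from $z_i$ to $z_{i+1}$.

\begin{definition}[Blocks and faces]\label{def:faces}
Let $T\subset\ZZ/n$ with $|T|\leq k$. Joining $i$ to $i+1$ for each $i\in T$ divides $\ZZ/n$ into $r=n-|T|$ cyclic intervals, called \emph{blocks}. Put $\ell=k-|T|$, so that $r\geq\ell+2$. Define
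\[
X_T=\{Y\in\gr(k,k+2): \dim\spn(z_i:i\in B)\leq1\text{ for every block }B\},
\]
with its reduced structure, and $F_T=X_T\cap\aA(Z)$. Let $F_T^\circ$ be the set of real $Y$ with all $z_i\neq0$ for which, in some frame,
\begin{equation}\label{eq:angles}
\theta_i=\pi\ \ (i\in T),\qquad 0<\theta_i<\pi\ \ (i\notin T),\qquad \theta_1+\dots+\theta_n=(k+1)\pi.
\end{equation}
\end{definition}

Condition \eqref{eq:angles} determines the orientation of the frame, and near a point of $F_T^\circ$ we always use this orientation. The sum of the angles is always a multiple of $\pi$, since $z_{n+1}=\pm z_1$. Hence $F_T^\circ$ is open in $X_T(\R)$. If all angles lie in $(0,\pi)$ and have sum $N\pi$, then $\var(\br{1,2},\dots,\br{1,n})=N-1$, because $\br{1,i}$ has the sign of $\sin(\theta_1+\dots+\theta_{i-1})$. So Theorem \ref{thm:flip}, which is trivial for $k=0$, says that
\begin{equation}\label{eq:closure}
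\aA(Z)=\overline{F_\varnothing^\circ}.
\end{equation}

Finally, we choose \emph{representatives} $1\leq b_1<\dots<b_r\leq n$, one in each block, and write $b(i)$ for the representative of the block of $i$. On $X_T$, wherever $z_{b(i)}\neq0$, the equation
\[
z_i=f_i\,z_{b(i)}\qquad(1\leq i\leq n)
\]
defines a regular function $f_i$ that does not depend on the frame.

\section{A two-form from the area of a polygon}\label{sec:area}

In this section we interpret the coefficients of \eqref{eq:omega} through the classical formula for the area of a polygon in terms of its support numbers.

\subsection{The two-form}

Let $z_1,\dots,z_r\in\C^2$ be any vectors, with $r\geq2$ and indices modulo $r$, such that all $\br{i,i+1}$ are non-zero. For $w\in\C^r$ consider the lines $L_i=\{p: p\cdot z_i=w_i\}$ and the closed polygon with vertices $p_i=L_i\cap L_{i+1}$. Taking dot products with $z_i$ and $z_{i+1}$ shows that $p_i-p_{i-1}=(Qw)_i\,(-y_i,x_i)$, where $Q$ is the symmetric matrix given by
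\[
(Qw)_i=\frac{w_{i-1}}{\br{i-1,i}}-\frac{\br{i-1,i+1}\,w_i}{\br{i-1,i}\br{i,i+1}}+\frac{w_{i+1}}{\br{i,i+1}}.
\]
Therefore twice the signed area of the polygon is
\[
q(w):=\sum_i\det(p_{i-1},p_i)=\sum_{i,j}Q_{ij}w_iw_j.
\]
Moreover, $Qw=0$ if and only if all the lines pass through one point. In other words,
\begin{equation}\label{eq:kernel}
\ker Q=\spn(x,y).
\end{equation}
If the $z_i$ are rational functions on an irreducible variety, we define
\[
\omega(z_1,\dots,z_r)=\sum_{i,j}Q_{ij}\,dx_i\wedge dy_j.
\]
Written out, this is \eqref{eq:omega}. It is cyclically symmetric, it is zero for $r=2$, and it is regular wherever the $z_i$ are regular and all $\br{i,i+1}$ are non-zero.

\begin{lemma}\label{lem:omega}
The form $\omega=\omega(z_1,\dots,z_r)$ has the following properties.
\begin{enumerate}
\item It does not change if every $z_i$ is replaced by $gz_i$, for a rational map $g$ to $\mathrm{GL}_2$.
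\item It changes by a multiple of $\dlog f$ if one $z_j$ is replaced by $fz_j$, for a non-zero rational function $f$.
\item If $r\geq3$ and $\br{j-1,j+1}$ is not identically zero, then
\[
\omega=\omega(z_1,\dots,\widehat{z_j},\dots,z_r)+\dlog\frac{\br{j-1,j}}{\br{j-1,j+1}}\wedge\dlog\frac{\br{j,j+1}}{\br{j-1,j+1}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In 1, the matrix $Q$ is divided by $\det g$, and $d(gz_i)=g\,dz_i+(dg)z_i$. The terms $(dg)z_i$ contribute nothing by \eqref{eq:kernel}. As $Q$ is symmetric, the terms $g\,dz_i$ produce a factor $\det g$.

In 2, row $j$ and column $j$ of $Q$ are divided by $f$, while $d(fz_j)=f\,(dz_j+z_j\dlog f)$.

For 3, note that the polygon is the sum, as a cycle, of the polygon with $L_j$ omitted and the triangle with sides $L_{j-1},L_j,L_{j+1}$. Signed areas add, so the matrices $Q$ add, and so do the two-forms. It remains to compute $\omega(z_{j-1},z_j,z_{j+1})$. By 1 we may take $z_{j-1}=(1,0)$ and $z_{j+1}=(0,1)$. Then the only term is $-dx_j\wedge dy_j/(x_jy_j)=\dlog y_j\wedge\dlog x_j$, as claimed.
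\end{proof}

\subsection{The area is positive}

Fix $Y\in F_T^\circ$ and let
\[
E=\{w\in\R^n: w_i=f_i(Y)\,w_{b(i)}\text{ for all }i\}.
\]
This space contains $x$ and $y$. The coordinates $w_{b_1},\dots,w_{b_r}$ identify it with $\R^r$, so the vectors $z_{b_1},\dots,z_{b_r}$ define a quadratic form $q$ on $E$. Formula \eqref{eq:index} below is a polygonal version of the index formula for hedgehogs \cite{MM}.

\begin{proposition}\label{prop:positive}
We have $q(w)>0$ for every $w\in E\cap W$ outside $\spn(x,y)$.
\end{proposition}

\begin{proof}
We first show that $q(w)\geq0$ for every $w\in E$ such that
\begin{equation}\label{eq:few}
\var(v)\leq k+1\quad\text{for all }v\in w+\spn(x,y).
\end{equation}
Put $w_{n+1}=(-1)^{k+1}w_1$ and $L_i=\{p\in\R^2:p\cdot z_i=w_i\}$, so that $L_{n+1}=L_1$. Lines in the same block coincide. The signed area of the polygon is the integral of its winding number. So it suffices to show that the winding number $\nu$ about a point lying on none of the lines is non-negative. A translation changes $w$ by an element of $\spn(x,y)$, so we may assume that this point is the origin. Then no $w_i$ is zero.

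We move a pair $(p,z)$, starting with $z=z_1$ and with $p$ at the initial vertex of the side on $L_1$. For $i=1,\dots,n$ in turn, we first slide $p$ along $L_i$ to $L_i\cap L_{i+1}$, leaving it in place if $i\in T$. We then keep $p$ fixed and turn $z$ counterclockwise from $z_i$ to $z_{i+1}$. The point $p$ traverses the polygon once. By \eqref{eq:angles}, the total change of $\arg z-\arg p$ is $(k+1-2\nu)\pi$.

This angle lies in $\pi/2+\pi\ZZ$ exactly when $p\cdot z=0$. That never happens during a slide, where $p\cdot z=w_i$. Since $\theta_i\leq\pi$, it happens once during the $i$-th turn if $w_iw_{i+1}<0$, and otherwise not at all. The angle increases during each turn. Counting crossings gives
\begin{equation}\label{eq:index}
k+1-2\nu=\var(w_1,\dots,w_{n+1}).
\end{equation}
The right side is at most $k+2$ by \eqref{eq:few}. As $\nu$ is an integer, we get $\nu\geq0$.

Now let $w\in E\cap W$ lie outside $\spn(x,y)$, and extend $x,y,w$ to a basis of $W$. The maximal minors of this basis are non-zero and of one sign, and they remain so when $w$ is perturbed. By Theorem \ref{thm:GK}, condition \eqref{eq:few} holds on a neighborhood of $w$ in $E$, so $q\geq0$ there. If $q(w)$ were zero, then $w$ would be a local minimum of $q$, and so $Qw=0$. This contradicts \eqref{eq:kernel}.
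\end{proof}

\section{Faces and their Zariski closures}\label{sec:faces}

We first study the complex varieties $X_T$, and then the boundary of $F_T$ inside $X_T(\R)$.

\subsection{Face varieties have no holomorphic top forms}

Let $P=\prod_B\PP(\C^B)$, where $B$ runs over the blocks and $\C^B\subset\C^n$ is the coordinate subspace. For $s\in P$ put
\[
H_s=\Big\{c\in\C^n:\sum_{i\in B}c_is_i=0\text{ for every block }B\Big\}.
\]
Both $P$ and $H_s$ have dimension $|T|$. We have $H_sZ\subset Y$ if and only if there are vectors $v_B\in\C^2$ with $z_i=s_iv_B$ for $i\in B$. Hence $X_T$ is the image of
\[
I=\{(s,Y)\in P\times\gr(k,k+2): H_sZ\subset Y\}.
\]
If every block contains a non-zero $z_i$, then $Y\in X_T$ determines $s=s(Y)$, which depends regularly on $Y$. We call $Y$ \emph{good} if this holds and $Z$ is injective on $H_{s(Y)}$. The good points form a Zariski open set $G_T\subset X_T$. Note that $f_i=s_i/s_{b(i)}$.

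\begin{proposition}\label{prop:variety}
The variety $X_T$ is irreducible of dimension $d=2k-|T|$. The set $G_T$ is smooth, non-empty and contains $F_T^\circ$, and $s\colon G_T\to P$ is a submersion. If $d>0$, every holomorphic $d$-form on $G_T$ is zero.
\end{proposition}

\begin{proof}
Choose an index $b$ with $s_b\neq0$ in each block $B$. The vectors $s_b\e_i-s_i\e_b$, for $i\in B\setminus\{b\}$, form a basis of $H_s$. Exactly $\mu(s)=|T|-\#\{i:s_i=0\}$ of them have two non-zero entries, and the others have one. We will use the following observation twice.
\begin{equation}\label{eq:obs}
\text{A closed irreducible $\Sigma\subset P$ contains a point $s$ with $\mu(s)\leq\operatorname{codim}\Sigma$.}
\end{equation}
Indeed, if $\dim\Sigma>0$, then $\Sigma$ is not contained in the affine variety where all coordinates are non-zero. So it meets some $\{s_i=0\}$, in dimension at least $\dim\Sigma-1$. This hypersurface is again a product of projective spaces. Repeating the step gives a point with at least $\dim\Sigma$ zero coordinates.

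\medskip

We start with irreducibility. Locally $I$ is cut out by $2|T|$ equations, so each component has dimension at least $d$. Let $\Sigma\subset P$ be the image of a component, and let $c$ be the minimum of $\dim(H_s\cap\ker Z)$ on $\Sigma$. The fiber of $I$ over a general point of $\Sigma$ is $\gr(\ell+c,\ell+c+2)$. Thus $\dim\Sigma\geq d-2(\ell+c)=|T|-2c$, and \eqref{eq:obs} gives $s\in\Sigma$ with $\mu=\mu(s)\leq2c$.

Suppose $c\geq1$. Then some non-zero vector of $H_s\cap\ker Z$ does not involve $\min(\mu,c-1)$ of the basis vectors with two entries. Its number of non-zero entries is at most
\[
|T|+\mu-2\min(\mu,c-1)\leq|T|+2\leq k+2.
\]
This is impossible, as any $k+2$ rows of $Z$ are independent. So $c=0$, and every component meets the open part of $I$ where $Z$ is injective on $H_s$. That part is a $\gr(\ell,\ell+2)$-bundle over an open subset of $P$. Hence $I$ is irreducible of dimension $|T|+2\ell=d$, and $X_T$ is irreducible.

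\medskip

Next, let $U\subset P$ be the open set where $Z$ is injective on $H_s+\C^B$ for every block $B$. Each such space is spanned by $H_s$ and one unit vector. If $\mu(s)\leq1$, it involves at most $|T|+2$ coordinates, so $s\in U$. By \eqref{eq:obs}, the set $P\setminus U$ has no component of codimension less than two. The part $I_U$ of $I$ over $U$ is a $\gr(\ell,\ell+2)$-bundle. In each fiber, all $z_i$ of a given block vanish exactly when $Y/H_sZ$ contains a given non-zero vector. This locus has codimension two, or is empty if $\ell=0$. The map $Y\mapsto(s(Y),Y)$ is an isomorphism from $G_T$ to the complement of these loci in $I_U$. So $G_T$ is non-empty and smooth of dimension $d$, and $s$ is a submersion.

By Hartogs' theorem, a holomorphic $d$-form on $G_T$ extends to $I_U$. If $\ell>0$, dividing it by a local volume form of $U$ gives a holomorphic top form on each fiber. If $\ell=0$, then $I_U=U$ and the form extends to $P$. Grassmannians and products of projective spaces of positive dimension have no non-zero holomorphic top forms. So the form is zero if $d>0$.

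\medskip

Finally, let $Y\in F_T^\circ$, and rotate so that $n\notin T$. Then $H_{s(Y)}$ has a basis $t_i\e_i+\e_{i+1}$, $i\in T$, with $t_i>0$. These are rows of a non-negative bidiagonal matrix, so their maximal minors are non-negative. Theorem \ref{thm:GK} gives $H_{s(Y)}\cap\ker Z=0$, so $Y$ is good.
\end{proof}

\subsection{There are two types of facets}

Let $k\geq1$. In a suitable basis, the images of $Z_1,\dots,Z_{n-1}$ in $\R^{k+2}/\R Z_n$ form a positive $(n-1)\times(k+1)$ matrix $Z'$. The map $Y\mapsto Y/\C Z_n$ identifies $\{z_n=0\}$ with $\gr(k-1,k+1)$. It preserves $z_1,\dots,z_{n-1}$, and for $Z'$ the vector following $z_{n-1}$ is $(-1)^kz_1=-z_{n+1}$.

\begin{lemma}\label{lem:points}
The following hold.
\begin{enumerate}
\item If $k\geq1$, then $\aA(Z)\cap\{z_n=0\}=\aA(Z')$.
\item A point of $\aA(Z)$ with all $z_i\neq0$ lies in $F_T^\circ$ for some $T$ with $|T|\leq k$.
\item Let $Y\in\aA(Z)$, and suppose $\ZZ/n$ is divided into $r$ cyclic intervals, on each of which the $z_i$ span at most a line. Then $r\geq n-k$.
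\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so let $k\geq1$ and $Y=CZ\in\aA(Z)$. Suppose that $az_{n-1}+bz_n=0$ for real $a,b$, not both zero, and put $v=a\e_{n-1}+b\e_n$. Then $c-v\in\ker Z$ for some $c$ in the row span of $C$. Since $\var(c-v)\leq\var(c)+2\leq k+1$, Theorem \ref{thm:GK} gives $c=v$. So we may take $v$ as the last row of $C$.

For 1, apply this to $v=\e_n$. Row operations bring $C$ to the block diagonal form $\operatorname{diag}(C',1)$, whose non-zero maximal minors are those of $C'$. Thus $Y/\C Z_n=C'Z'\in\aA(Z')$. The same block matrix gives the reverse inclusion.

We show 2 next. By \eqref{eq:closure}, in some frame the angles lie in $[0,\pi]$ and have sum $(k+1)\pi$. Suppose one is zero, say $\theta_{n-1}$ after rotating. Then we get a last row $v$ with $ab<0$. Let $M_J$ be the minor of the first $k-1$ rows on a set of columns $J\subset\{1,\dots,n-2\}$. The minors of $C$ on $J\cup\{n-1\}$ and $J\cup\{n\}$ are $aM_J$ and $bM_J$, so every $M_J$ is zero. For $k=1$ this is absurd, as $M_\varnothing=1$. For $k>1$, some non-zero combination of the first $k-1$ rows is supported on $\{n-1,n\}$. It is independent of $v$, so $\e_n$ lies in the row span of $C$, contradicting $z_n\neq0$. Hence all $n\geq k+2$ angles are positive, and at most $k$ of them equal $\pi$.

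For 3, suppose first that no $z_i$ is zero. By 2, at least $n-r$ and at most $k$ angles equal $\pi$. Otherwise rotate so that $z_n=0$, and use 1 and induction on $k$. Passing to $Z'$ preserves $n-k$ and does not increase $r$.
\end{proof}

\begin{definition}[Facets]\label{def:facets}
A \emph{facet} of $(X_T,F_T)$ is a pair $(X',F')$ with $F'=X'\cap\aA(Z)$, where $X'$ is one of the following.
\begin{enumerate}[label=\Roman*.]
\item $X'=X_{T\cup\{j\}}$, where $\ell\geq1$ and $j\notin T$.
\item $X'=X_T\cap\{z_j=0\}$, where the block of $j$ has at least two elements.
\end{enumerate}
\end{definition}

In type II we always rotate so that $j=n$. Removing $n$ from its block gives the blocks of a set $T'\subset\ZZ/(n-1)$ with $|T'|=|T|-1$. By Lemma \ref{lem:points}(1), the facet is the pair $(X_{T'},F_{T'})$ for the matrix $Z'$. So in both types $(X',F')$ is again a pair as in Definition \ref{def:faces}, of dimension $d-1$. We write $F'^\circ$ for its subset defined by \eqref{eq:angles}.

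\begin{example}
For $k=1$ the set $F_\varnothing$ is a convex polygon. Its facets are the edges $F_{\{j\}}$, of type I. The facets of an edge are its two endpoints, of type II.
\end{example}

\begin{lemma}\label{lem:local}
Let $(X',F')$ be a facet and $Y\in F'^\circ$. In type I put $u=\br{j,j+1}$. In type II define $u$ by $z_n=-uz_b$, where $b\in\{n-1,n+1\}$ lies in the block of $n$. Then $X_T$ is smooth at $Y$, the function $u$ is a local coordinate, and near $Y$ we have $X'=\{u=0\}$ and $F_T^\circ=\{u>0\}\subset X_T(\R)$.
\end{lemma}

\begin{proof}
The equality $X'=\{u=0\}$ is clear in both types.

In type I, the point $Y$ is good for $T\cup\{j\}$ by Proposition \ref{prop:variety}. Hence it is good for $T$, and for some $t>0$ we can write $Y=Y_0\oplus\C(tZ_j+Z_{j+1})$ with $H_{s(Y)}Z\subset Y_0$. Choose $a$ with $\br{j,a}\neq0$. The curve $Y_0\oplus\C(tZ_j+Z_{j+1}-\varepsilon Z_a)$ stays in $X_T$, and along it $u=\varepsilon\br{j,a}$. So $du\neq0$. Near $Y$ in $X_T(\R)$, all conditions in \eqref{eq:angles} hold automatically except $\theta_j<\pi$, which means $u>0$.

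In type II we have $H_{s(Y)}=H'\oplus\C\e_n$, where $H'$ is the corresponding space for $T'$. Since $Z'$ is injective on $H'$, the point $Y$ is good. As $s$ is a submersion and $u$ is, up to sign, an affine coordinate on $P$, we get $du\neq0$. If $u<0$, then one of $\theta_{n-1},\theta_n$ is zero. If $u>0$, then the one between $z_b$ and $z_n$ equals $\pi$, and the other is the angle from $z_{n-1}$ to $-z_{n+1}$. So the angles are those for $Z'$ with one extra $\pi$ inserted, and \eqref{eq:angles} holds.
\end{proof}

\begin{proposition}\label{prop:boundary}
The set $F_T$ is regular and Zariski dense in $X_T$. Its interior is $F_T^\circ$, and its boundary is the union of its facets.
\end{proposition}

\begin{proof}
We use induction on $d$, for all $Z$ and $T$ at once. If $d=0$, then $k=0$ and all three sets are the same point. Let $d>0$. Lemma \ref{lem:local} gives $F'^\circ\subset\overline{F_T^\circ}$ for every facet. Applying this repeatedly in type I and using \eqref{eq:closure}, we get $F_T^\circ\subset F_T$.

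We claim that every $Y\in F_T\setminus F_T^\circ$ lies in a facet. If no $z_i$ is zero, it lies in one of type I by Lemma \ref{lem:points}(2). If $z_j=0$ and $\{j\}$ is not a block, it lies in one of type II. If $z_j=0$ and $\{j\}$ is a block, merge this block with the next. Lemma \ref{lem:points}(3) gives $r-1\geq n-k$, that is $\ell\geq1$, and $Y\in F_{T\cup\{j\}}$.

By induction each facet $F'$ is the closure of $F'^\circ$. So the claim gives $F_T=\overline{F_T^\circ}$. By Lemma \ref{lem:local}, we then have $F_T=\{u\geq0\}$ near each point of $F'^\circ$, and thus $F'\subset\partial F_T$. Since $F_T^\circ$ is open, this identifies the interior and the boundary. Finally, there is at least one facet, because $d=|T|+2\ell>0$. So $F_T^\circ$ is a non-empty open set of smooth real points of the irreducible variety $X_T$, and is therefore Zariski dense.
\end{proof}

\section{Every face is a positive geometry}\label{sec:last}

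We now define the canonical forms. On $X_T$ put
\begin{equation}\label{eq:Omega}
\tau_T=\bigwedge_{i\neq b(i)}\dlog f_i,\qquad \omega_T=\omega(z_{b_1},\dots,z_{b_r}),\qquad \Omega_T=\tau_T\wedge\frac{\omega_T^{\ell}}{\ell!}.
\end{equation}
These rational forms are real and regular along $F_T^\circ$, and $\Omega_T$ has degree $d$. By Lemma \ref{lem:omega}(1) they do not depend on the frame. Changing a representative changes $\tau_T$ at most by a sign. By Lemma \ref{lem:omega}(2) it changes $\omega_T$ by a multiple of some $\dlog f_i$, which is killed by $\tau_T$. So, up to sign, $\Omega_T$ is independent of all choices and of rotations.

\begin{proposition}\label{prop:forms}
The form $\Omega_T$ has the following properties.
\begin{enumerate}
\item It is regular at every point of $X_T$ that lies on none of the facet varieties $X'$.
\item It has no zeros on $F_T^\circ$.
\item Let $(X',F')$ be a facet, with form $\Omega'$ given by \eqref{eq:Omega}. Near any $Y\in F'^\circ$ we have $\Omega_T=\dlog u\wedge\alpha+\beta$, where $u$ is as in Lemma \ref{lem:local}, the forms $\alpha,\beta$ are regular, and $\alpha|_{X'}=\pm\Omega'$.
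\end{enumerate}
\end{proposition}

\begin{proof}
We start with 1. Away from the varieties of type II, the functions $f_i$ in $\tau_T$ are regular and non-zero. If the representatives of two adjacent blocks are linearly dependent at such a point, then these two blocks together span at most a line. For $\ell\geq1$ this happens only on the varieties of type I. For $\ell=0$ the form $\omega_T$ does not occur.

\medskip

We show 2 next. Let $Y\in F_T^\circ$. The form $\tau_T$ is the pullback of a local volume form of $P$ under the submersion $s$. So we must show that $\omega_T^\ell$ is non-zero at $Y$ on the fiber of $s$. The space $E$ of Proposition \ref{prop:positive} is the orthogonal complement of $H_{s(Y)}$ in $\R^n$. Hence this fiber is open in $\gr(2,(E\cap W)_\C)$, and $\dim(E\cap W)=\ell+2$ because $Y$ is good. Choose a basis $x,y,v_1,\dots,v_\ell$ of $E\cap W$. The pairs $(x+\sum\xi_av_a,\ y+\sum\eta_av_a)$ give a chart and a frame on the fiber. Writing $q$ also for the associated bilinear form, at $Y$ we get
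\[
\omega_T=\sum_{a,b}q(v_a,v_b)\,d\xi_a\wedge d\eta_b,\qquad
\frac{\omega_T^\ell}{\ell!}=\det\big(q(v_a,v_b)\big)\bigwedge_a(d\xi_a\wedge d\eta_a).
\]
The determinant is positive by Proposition \ref{prop:positive}.

\medskip

Finally, we show 3. In type I we have $r\geq\ell+2\geq3$. Take $j$ and $j+1$ as representatives of their blocks, and let $a$ represent the block preceding that of $j$. Lemma \ref{lem:omega}(3) gives
\[
\omega_T=\omega'+\dlog f\wedge\dlog\frac{u}{\br{a,j+1}},\qquad f=\frac{\br{a,j}}{\br{a,j+1}},
\]
where $\omega'$ is formed from the representatives other than $j$. These represent the blocks of $T\cup\{j\}$. So $\omega'$ is regular at $Y$ and restricts to $\omega_{T\cup\{j\}}$, and $f$ and $\br{a,j+1}$ are regular and non-zero at $Y$. The second summand has square zero, so
\[
\Omega_T=\pm\dlog u\wedge\tau_T\wedge\dlog f\wedge\frac{(\omega')^{\ell-1}}{(\ell-1)!}+\text{a regular form}.
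\]
On $X'$ we have $z_j=fz_{j+1}$. Thus $\tau_T\wedge\dlog f$ restricts to $\pm\tau_{T\cup\{j\}}$, as required.

In type II, take the neighbor $b$ from Lemma \ref{lem:local} as the representative of the block of $n$. Then $\dlog f_n=\dlog u$. The other factors of $\tau_T$ are regular at $Y$, and their product restricts to $\pm\tau_{T'}$. The form $\omega_T$ does not involve $z_n$, is regular at $Y$, and restricts to $\omega_{T'}$. Since $\ell$ is the same for $T$ and $T'$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:faces}
Let $Z$ be positive and $|T|\leq k$. Then $(X_T,F_T)$, oriented by $\Omega_T$, is a positive geometry with canonical form $\Omega_T$. The same holds with $-\Omega_T$ in place of $\Omega_T$.
\end{theorem}

\begin{proof}
We use induction on $d$, for all $Z$ and $T$ at once. If $d=0$, then $X_T=F_T$ is a point and $\Omega_T=1$. Let $d>0$ and $\Omega=\pm\Omega_T$. By Propositions \ref{prop:variety} and \ref{prop:boundary}, the set $F_T$ is regular and its interior $F_T^\circ$ is a manifold. This manifold is oriented by $\Omega$, by Proposition \ref{prop:forms}(2). Proposition \ref{prop:boundary}, applied to $F_T$ and to its facets, shows that the pairs $(D_i,S_i)$ of Definition \ref{def:pg} are exactly the facets $(X',F')$.

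By Proposition \ref{prop:forms}, the form $\Omega$ has a simple pole along each $X'$, with residue $\pm\Omega'\neq0$, and no other poles. Near a point of $F'^\circ$ write $\Omega=\dlog u\wedge\alpha+\beta$. Then $F_T=\{u\geq0\}$ is oriented by $u\Omega=du\wedge\alpha+u\beta$. So the boundary orientation of $F'^\circ$ is the one given by $\alpha|_{X'}=\res_{X'}\Omega$. By induction, $(X',F')$ with this orientation is a positive geometry with canonical form $\res_{X'}\Omega$. Hence $\Omega$ satisfies (a) and (b).

Any other form satisfying (a) and (b) has the same residues as $\Omega$. The difference then has no poles on the smooth variety $G_T$, and is zero by Proposition \ref{prop:variety}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
Take $T=\varnothing$. Then $X_T=\gr(k,k+2)$, $F_T=\aA_{n,k,2}(Z)$ and $\Omega_T=\omega^k/k!$. Theorem \ref{thm:main1} follows from Lemma \ref{lem:omega}(1) and Propositions \ref{prop:boundary} and \ref{prop:forms}(2). Theorem \ref{thm:main2} follows from Theorem \ref{thm:faces}.
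\end{proof}

\begin{remark}\label{rem:normal}
For generic $Z$ the face varieties are normal \cite[proof of Theorem 25]{Lam}, so our convention on poles is the usual one, and Theorem \ref{thm:main2} contains \cite[Theorem 2]{KPS}. For special $Z$ we neither use nor claim normality. No poles are hidden in the singular locus: $X_T$ is smooth at a general point of each $X'$, and away from the $X'$ the form $\Omega_T$ is locally the restriction of a regular form on the Grassmannian.
\end{remark}

\begin{remark}\label{rem:tiles}
Applying Lemma \ref{lem:omega}(3) to $z_2,z_3,\dots,z_{n-1}$ in turn gives $\omega=\delta_2+\dots+\delta_{n-1}$, where
\[
\delta_i=\dlog\frac{\br{1,i}}{\br{1,i+1}}\wedge\dlog\frac{\br{i,i+1}}{\br{1,i+1}}.
\]
In this shape $\omega$ is familiar as a Weil--Petersson form of a triangulated polygon \cite{GSV}. Since $\delta_i\wedge\delta_i=0$, the canonical form is
\[
\frac{\omega^k}{k!}=\sum_{2\leq i_1<\dots<i_k\leq n-1}\delta_{i_1}\wedge\dots\wedge\delta_{i_k}.
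\]
Up to an overall sign, this is the sum over the sign flip tiles in \cite[Section 7]{ATT}. The last remark of \cite{KPS} leaves open whether a sum over tiles is the canonical form. Theorem \ref{thm:main2} confirms this for the sign flip tiling.
\end{remark}

\begin{thebibliography}{KPS26}

\bibitem[ABL17]{ABL}
N.~Arkani-Hamed, Y.~Bai, and T.~Lam.
Positive geometries and canonical forms.
\emph{J. High Energy Phys.} 2017(11), 039.

\bibitem[AHT15]{AHT}
N.~Arkani-Hamed, A.~Hodges, and J.~Trnka.
Positive amplitudes in the amplituhedron.
\emph{J. High Energy Phys.} 2015(8), 030. arXiv:1412.8478.

\bibitem[AT14]{AT}
N.~Arkani-Hamed and J.~Trnka.
The amplituhedron.
\emph{J. High Energy Phys.} 2014(10), 030.

\bibitem[ATT18]{ATT}
N.~Arkani-Hamed, H.~Thomas, and J.~Trnka.
Unwinding the amplituhedron in binary.
\emph{J. High Energy Phys.} 2018(1), 016. arXiv:1704.05069.

\bibitem[BD25]{BD}
F.~Brown and C.~Dupont.
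Positive geometries and canonical forms via mixed Hodge theory.
\emph{Commun. Math. Phys.} 406 (2025), 267.

\bibitem[GSV05]{GSV}
M.~Gekhtman, M.~Shapiro, and A.~Vainshtein.
Cluster algebras and Weil--Petersson forms.
\emph{Duke Math. J.} 127 (2005), 291--311.

\bibitem[Kar17]{Karp}
S.~N.~Karp.
Sign variation, the Grassmannian, and total positivity.
\emph{J. Combin. Theory Ser. A} 145 (2017), 308--339.

\bibitem[KPS26]{KPS}
J.~Koefler, D.~Pavlov, and R.~Sinn.
The $m=2$ amplituhedron is a positive geometry.
arXiv:2610.27903, 2026.

\bibitem[Lam24]{LamInv}
T.~Lam.
An invitation to positive geometries.
In \emph{Open Problems in Algebraic Combinatorics}, Amer. Math. Soc., 2024.

\bibitem[Lam25]{Lam}
T.~Lam.
On the face stratification of the $m=2$ amplituhedron.
\emph{Comb. Theory} 5(4) (2025), no.~3.

\bibitem[{\L}uk22]{Luk}
T.~{\L}ukowski.
On the boundaries of the $m=2$ amplituhedron.
\emph{Ann. Inst. Henri Poincar\'e D} 9 (2022), 525--541.

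\bibitem[MM00]{MM}
Y.~Martinez-Maure.
Indice d'un h\'erisson: \'etude et applications.
\emph{Publ. Mat.} 44 (2000), 237--255.

\bibitem[PSW23]{PSW}
M.~Parisi, M.~Sherman-Bennett, and L.~K.~Williams.
The $m=2$ amplituhedron and the hypersimplex: signs, clusters, tilings, Eulerian numbers.
\emph{Commun. Am. Math. Soc.} 3 (2023), 329--399.

\bibitem[RST24]{RST}
K.~Ranestad, R.~Sinn, and S.~Telen.
Adjoints and canonical forms of tree amplituhedra.
\emph{Math. Scand.} 130 (2024), 433--466.

\end{thebibliography}

\end{document}
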